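\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}

\begin{document}
\sloppy

\title{Random permutations in Banach spaces and the Kruglov operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(x_{ij})$ be a matrix with entries in an arbitrary Banach space and let $\pi$ be a random permutation. We determine, up to absolute constants, all Hardy--Littlewood averages of the random variable $\|\sum_i x_{i\pi(i)}\|$. The answer is built from a chaining functional and a covering functional for partial permutations. It is the counterpart, on the symmetric group, of the theorems of Bednorz--Lata{\l}a and Park--Pham. As applications, we find the exact relation between such sums and the Poisson sums defining the Kruglov operator, and we obtain a vector-valued criterion for the Kruglov property.
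\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_{ij})$ be an $n\times n$ matrix with entries in a real Banach space $F$, and let $\pi$ be a uniformly distributed permutation of $\{1,\dots,n\}$. We are concerned with the size of the random vector
$$Y_x=\sum_{i=1}^n x_{i\pi(i)}.$$
Subtracting row and column means changes $Y_x$ by a constant vector. So it is enough to consider \emph{centered} matrices, whose row and column sums all vanish.

Scalar sums of this kind go back to Hoeffding \cite{H}. Kwapie\'n and Sch\"utt \cite{KS} estimated the means of symmetric norms of $(x_{i\pi(i)})_{i\le n}$ and used them to study subspaces of $L_1$. Montgomery-Smith and Semenov \cite{MS} passed from means to rearrangement invariant (r.i.) norms. Astashkin, Zanin, Semenov and Sukochev \cite{AZSS} then linked the subject to the Kruglov operator.

Recall that $Kf$ is the sum of $N$ independent copies of a function $f$ on $[0,1]$, where $N$ is an independent Poisson variable with mean $1$. An r.i. space $E$ has the \emph{Kruglov property} if $K$ is bounded in $E$ \cite{Br,AS}. By \cite[Theorem 10]{AZSS}, this happens exactly when the operators $T_na=\sum_{\pi(i)=i}a_i$ are uniformly bounded in $E$. To see what is being compared, let $\Pi=(\Pi_{ij})$ have independent Poisson entries with mean $1/n$. If $f$ takes the value $a_i$ on $(\frac{i-1}n,\frac in)$, then $Kf$ is distributed as $\sum_i a_i\Pi_{ii}$. Thus \cite{AZSS} compares the diagonal of a random permutation matrix with the diagonal of $\Pi$.

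These results concern scalar entries and symmetric norms, and cancellation plays no part in them. For independent summands such restrictions have been removed. Bednorz and Lata{\l}a \cite{BL} determined $\E\|\sum\eps_iy_i\|$ for random signs $\eps_i$ and an arbitrary norm, proving Talagrand's Bernoulli conjecture. Bednorz and Martynek \cite{BM} split every infinitely divisible or empirical process into a part controlled by chaining and a part without cancellation (see also \cite[Chapter 11]{T}). Park and Pham \cite{PP} showed that parts of the second kind are controlled by a union bound. Recent extensions to independent variables with log-concave tails are given in \cite{BMM2,HWW}.

For permutations we know of no two-sided estimate valid for a general norm. One cannot simply replace $\pi$ by $\Pi$. For the unit vector matrix in $\ell_\infty^n(\ell_1^n)$, the permutation sum has norm $1$, while the Poisson sum has norm of order $\ln n/\ln\ln n$. The purpose of this paper is to give such an estimate. It uses the following quantity.

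\begin{defi}\label{d:cost}
A matching is a set of cells $(i,j)$, no two of them in the same row or column. Let $A$ be a bounded set of scalar $n\times n$ matrices and let $s\ge0$. We denote by $c_A(s)$ the least value of $\sum_{U\in\mathcal U}(80n)^{-|U|}$ over all families $\mathcal U$ of matchings with the following property: every matching $M$ such that $\sup_{a\in A}\sum_{(i,j)\in M}|a_{ij}|>s$ contains a member of $\mathcal U$.
\end{defi}

Let $T_x$ be the set of scalar matrices $(x^*(x_{ij}))$, where $x^*$ runs over the unit ball of $F^*$. We prove that for every $n$, every $F$ and every centered $x$
\begin{equation}\label{e:intro}
\E\|Y_x\|\asymp\inf\Big\{\Gamma_1(B)+\int_0^\infty c_A(s)\,ds:\ T_x\subset A+B\Big\},
\end{equation}
with absolute constants. Here $\Gamma_1(B)$ is the generic chaining bound associated with Bernstein's inequality. The right-hand side of \eqref{e:intro} involves no probability. Theorem~\ref{t:main} gives the same kind of formula for every Hardy--Littlewood average of $\|Y_x\|$, and so it determines the norm of $\|Y_x\|$ in every r.i. space. As in \cite{BL}, the formula is variational, and finding a good decomposition for a given matrix remains a separate task.

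Three further results connect this with \cite{AZSS}. First, in every Banach space and every r.i. space, the permutation sum with random signs is equivalent to the largest sum over a matching inside the support of $\Pi$ (Corollary~\ref{c:poisson}). Second, the Kruglov property is necessary and sufficient for the vector-valued form of \cite[Corollary 12]{AZSS} (Corollary~\ref{c:kruglov}). Third, for means, the restriction to matchings can be dropped precisely when $F$ has finite cotype (Proposition~\ref{p:cotype}).

Several ideas in the proofs are borrowed. Section~\ref{s:pos} uses the minimal fragments of \cite{PP}, with the truncation of weights introduced in \cite{BMM1}. The new point is to run this argument for a random matching, where inserting a fragment destroys other edges. Section~\ref{s:split} follows the plan of \cite{BM} and \cite[Chapters 9 and 11]{T}: apply the Bernoulli theorem conditionally, average against a fixed measure, and stop a chain coordinate by coordinate. An integral close to that of Lemma~\ref{l:integral} appears in \cite{LZ}. Symmetrization by random pairs, used in Section~\ref{s:signs}, is a familiar device.

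\section{Definitions and notation}

The letter $C$ denotes absolute constants, which may vary. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. For a random variable $f$, let $f^*$ be the decreasing rearrangement of $|f|$, and put
$$f^{**}(\delta)=\frac1\delta\int_0^\delta f^*(t)\,dt\qquad(0<\delta\le1).$$
This is a norm, and conditional expectations do not increase it. Throughout, $p=\ln(e/\delta)$. H\"older's inequality gives $f^{**}(\delta)\le e\|f\|_{L_p}$.

We write $f\prec g$ if $f^{**}\le g^{**}$ on $(0,1]$. For $f,g\ge0$ this means that $\E\psi(f)\le\E\psi(g)$ for all increasing convex $\psi$. As in \cite{AZSS}, r.i. spaces on $[0,1]$ are separable or coincide with their second K\"othe dual, so $f\prec g$ implies $\|f\|_E\le\|g\|_E$. We normalize them by $\|1\|_E=1$.

Cells $\alpha=(i,j)$ are regarded as edges of the complete bipartite graph $K_{n,n}$, and $\pi$ is identified with the matching $\{(i,\pi(i))\}$. The signs $\eps_\alpha$ are symmetric, independent of each other, and independent of every random set that occurs below. We denote by $P$ the matrix of $\pi$, by $P^\eps$ the matrix $(\eps_\alpha P_\alpha)$, and by $J$ the matrix of ones. For a set $R$ of cells put
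$$S_x(R)=\Big\|\sum_{\alpha\in R}\eps_\alpha x_\alpha\Big\|=\sup_{t\in T_x}\Big|\sum_{\alpha\in R}\eps_\alpha t_\alpha\Big|,\qquad S_x=S_x(\pi).$$

A random set $R$ of cells is \emph{$\theta$-spread}, where $\theta\ge1$, if $\Prob\{U\subset R\}\le(\theta/n)^{|U|}$ for all $U$. Since $(n-k)!/n!\le(e/n)^k$, the permutation $\pi$ is $e$-spread. The support $G$ of $\Pi$ is $1$-spread, and so is each of its random subsets.

For scalar matrices we write $\langle t,s\rangle=\sum t_\alpha s_\alpha$ and
$$|t|_1=\frac1n\sum_\alpha|t_\alpha|,\qquad |t|_2=\Big(\frac1n\sum_\alpha t_\alpha^2\Big)^{1/2},\qquad|t|_\infty=\max_\alpha|t_\alpha|.$$
For a metric space $(B,d)$ and $r=1,2$, let
$$\gamma_r(B,d)=\inf\sup_{b\in B}\sum_{m\ge0}2^{m/r}d(b,B_m),$$
where the infimum is over subsets $B_m\subset B$ with $|B_0|=1$ and $|B_m|\le2^{2^m}$. Allowing the sets $B_m$ to lie in a larger metric space changes $\gamma_r$ by a factor of at most $2$. For a bounded set $B$ of matrices put
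$$\Gamma_p(B)=\gamma_2(B,|\cdot|_2)+\gamma_1(B,|\cdot|_\infty)+\sqrt p\,\sup_{b\in B}|b|_2+p\sup_{b\in B}|b|_\infty.$$

For a bounded set $A$ of matrices put
$$\Phi_A(R)=\sup_{a\in A}\sum_{\alpha\in R}|a_\alpha|,\qquad m_A=\max\{\Phi_A(M):\ M\subset G\text{ is a matching}\}.$$
The function $c_A$ of Definition~\ref{d:cost} is a nonincreasing, right-continuous step function that vanishes for large $s$. It is at most $1$, as the family $\{\emptyset\}$ shows. Let $W_A\ge0$ be the nonincreasing function on $(0,1]$ whose distribution function is $c_A$. In particular, $W_A^{**}(1)=\int_0^\infty c_A(s)\,ds$.

We shall use four known results.

\medskip
(A) (\cite{BL}, together with the majorizing measure theorem \cite{T}.) The points $v$ of a finite set $V\subset\R^N$ can be written as $v=a(v)+b(v)$ so that
$$\max_v\|a(v)\|_{\ell_1}+\gamma_2(\{b(v)\},\ell_2)\lesssim\E\max_v\sum_i\eps_iv_i.$$

(B) (\cite[Theorem 3.5]{D}.) Suppose that a separable process $(X_t)_{t\in B}$ satisfies $\Prob\{|X_s-X_t|>\sqrt u\,d_2(s,t)+u\,d_1(s,t)\}\le2e^{-u}$ for all $u>0$. Then, for $t_0\in B$ and $p\ge1$,
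$$\Big\|\sup_t|X_t-X_{t_0}|\Big\|_{L_p}\lesssim\gamma_2(B,d_2)+\gamma_1(B,d_1)+\sqrt p\,\mathrm{diam}(B,d_2)+p\,\mathrm{diam}(B,d_1).$$

(C) (\cite[Theorem 4.12]{LT}.) For a bounded set $V\subset\R^N$,
$$\sup_{v\in V}\Big|\sum_i\eps_i|v_i|\Big|\prec2\sup_{v\in V}\Big|\sum_i\eps_iv_i\Big|.$$

(D) (\cite[Theorem 6.20]{LT}, applied after centering.) If independent random vectors satisfy $\|Z_i\|\le s$ and $\E\|\sum Z_i\|\le s$, then $(\E\|\sum Z_i\|^p)^{1/p}\lesssim sp/\ln(ep)$ for all $p\ge1$.

\section{Random signs and the Poisson matrix}\label{s:signs}

The first lemma allows us to work with $S_x$ instead of $\|Y_x\|$.

\begin{lem}\label{l:sym}
\textup{(a)} For every convex function $\Psi$ on $\R^{n\times n}$ we have $\E\Psi(P-J/n)\le\E\Psi(4P^\eps)$.

\textup{(b)} If $x$ is centered, then $\|Y_x\|\prec4S_x$ and $S_x\prec63\|Y_x\|$.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. Let $Q_m$ be the restriction of $P^\eps$ to $m$ randomly chosen rows. Then
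\begin{equation}\label{e:Q}
\E(P^\eps\mid Q_m)=Q_m,\qquad\E(Q_m\mid P^\eps)=\frac mnP^\eps.
\end{equation}
For $1\le m\le n/2$, choose at random distinct rows $i_1,i_1',\dots,i_m,i_m'$. Independently, choose distinct columns $j_1,j_1',\dots,j_m,j_m'$ and signs $\eta_1,\dots,\eta_m$. Put
$$D=\sum_{l=1}^m\eta_l(\be_{i_l}-\be_{i_l'})\otimes(\be_{j_l}-\be_{j_l'}).$$
This is a sum of four matrices, each distributed as $Q_m$.

Define a permutation matrix $P'$ as follows. It has ones at $(i_l,j_l)$ and $(i_l',j_l')$ if $\eta_l=1$, and at $(i_l,j_l')$ and $(i_l',j_l)$ if $\eta_l=-1$. The other rows and columns are matched at random. Let $P''$ be obtained from $P'$ by interchanging rows $i_l$ and $i_l'$ for every $l$. Then $D=P'-P''$, both matrices are distributed as $P$, and $P'$ is independent of the chosen rows. Hence
$$\E(D\mid P')=\frac{2m}n\Big(P'-\frac{J-P'}{n-1}\Big)=\frac{2m}{n-1}\Big(P'-\frac Jn\Big).$$

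(a) Take $m=\lfloor n/2\rfloor$, so that $2m/(n-1)\ge1$. Since $P-J/n$ has mean zero, Jensen's inequality and \eqref{e:Q} give
$$\E\Psi(P-J/n)\le\E\Psi(D)\le\E\Psi(4Q_m)\le\E\Psi(4P^\eps).$$

(b) The first relation follows from (a). For the second, let $n\ge4$, $m=\lfloor n/4\rfloor$ and $\lambda=m/(n-m)\le1/3$. Fix $\delta$, and for a random matrix $Z$ write $[Z]=\|\sum Z_\alpha x_\alpha\|^{**}(\delta)$. We have $[D]\le2[P]$.

Let $u$ and $v$ be the averages of the vectors $\be_{i_l}$ and $\be_{j_l}$, respectively. Given all $i_l,j_l,\eta_l$, the mean of $-\be_{i_l'}$ equals $\lambda u$ plus a constant vector, and similarly for the columns. Constant vectors contribute nothing, because $x$ is centered. Therefore
$$[D]\ge\Big[\sum_l\eta_l(\be_{i_l}+\lambda u)\otimes(\be_{j_l}+\lambda v)\Big].$$
Each of the sums $\sum\eta_lu\otimes\be_{j_l}$, $\sum\eta_l\be_{i_l}\otimes v$ and $\sum\eta_lu\otimes v$ is a conditional expectation of $\sum\eta_l\be_{i_l}\otimes\be_{j_l}$, obtained by forgetting the order of the rows, of the columns, or of both. So $[D]\ge(1-2\lambda-\lambda^2)[Q_m]\ge\frac29[Q_m]$. By \eqref{e:Q}, $[P^\eps]\le7[Q_m]\le63[P]$.

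If $n\le3$, the identity $x_{ij}=\frac{n-1}n\E(Y_x\mid\pi(i)=j)$ shows that $S_x\le9\E\|Y_x\|$.
\end{proof}

\begin{lem}\label{l:bern}
\textup{(a)} If $R$ is $\theta$-spread and $B$ is a bounded set of matrices, then
$$\Big(\sup_{b\in B}\Big|\sum_{\alpha\in R}\eps_\alpha b_\alpha\Big|\Big)^{**}(\delta)\lesssim\sqrt\theta\,\Gamma_p(B).$$

\textup{(b)} If $0\le h_\alpha\le1$ for all $\alpha$, then $\E\exp(-\langle h,P\rangle)\le\exp(-|h|_1/200)$.
\end{lem}

\begin{proof}
Put $X_t=\sum_{\alpha\in R}\eps_\alpha t_\alpha$. For $|t|_\infty\le1$, expanding the product gives
\begin{equation}\label{e:laplace}
\E e^{X_t}=\E\prod_{\alpha\in R}\big(1+(\cosh t_\alpha-1)\big)\le\prod_\alpha\Big(1+\frac\theta n(\cosh t_\alpha-1)\Big)\le e^{\theta|t|_2^2}.
\end{equation}
Hence $\Prob\{|X_t|>2\sqrt{\theta u}\,|t|_2+2u|t|_\infty\}\le2e^{-u}$ for all $t$ and $u>0$. Now (a) follows from (B).

For (b), take $\lambda=1/100$. By Lemma~\ref{l:sym}(a) and \eqref{e:laplace},
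$$\E e^{-\langle h,P\rangle}\le\E e^{-\lambda\langle h,P\rangle}\le\exp(-\lambda|h|_1+16e\lambda^2|h|_2^2).$$
It remains to note that $|h|_2^2\le|h|_1$ and $16e\lambda^2<1/200$.
\end{proof}

Let $I$ be the set of isolated edges of the graph $G$. It is a matching.

\begin{lem}\label{l:isol}
For all $x$ and $A$ we have $S_x\prec e^2S_x(I)\prec e^2S_x(G)$ and $\Phi_A(\pi)\prec e^2\Phi_A(I)$.
\end{lem}

\begin{proof}
A given cell lies in $I$ with probability $(1-e^{-1/n})e^{-2(n-1)/n}\ge e^{-2}/n$. Complete $I$ at random to a permutation $\pi$. The joint law of $(I,\pi)$ is invariant under permutations of rows and of columns. So $\pi$ is uniform, and $\Prob\{\alpha\in I\mid\pi\}=\E|I|/n\ge e^{-2}$ for every $\alpha\in\pi$. Conditioning on $\pi$ and the signs gives $S_x\prec e^2S_x(I)$ and $\Phi_A(\pi)\prec e^2\Phi_A(I)$. Averaging over the signs in $G\setminus I$ gives $S_x(I)\prec S_x(G)$.
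\end{proof}

\section{Distribution functions in the absence of cancellation}\label{s:pos}

\begin{thm}\label{t:pos}
Let $A$ be a bounded set of matrices. Then
\begin{equation}\label{e:tail}
c_A(2s)\le2\,\Prob\{\Phi_A(\pi)>s\}\qquad(s\ge0),
\end{equation}
and every $\theta$-spread random matching $R$ satisfies $\Phi_A(R)\prec80\theta\,W_A$. In particular,
\begin{equation}\label{e:three}
W_A\prec4\Phi_A(\pi),\qquad\Phi_A(\pi)\prec e^2m_A,\qquad m_A\prec80W_A.
\end{equation}
\end{thm}

The main step holds in any graph. Let $H$ be a finite graph with all degrees at most $n$. Let $\nu$ be the probability measure on its matchings for which $\nu(X)$ is proportional to $n^{-|X|}$. Let $\mathcal T$ be a bounded family of nonnegative functions on the edges, and put $\Phi(X)=\sup_{\tau\in\mathcal T}\sum_{\alpha\in X}\tau(\alpha)$.

\begin{lem}\label{l:cover}
Suppose that $\nu\{\Phi\le s\}\ge1/2$. Then there is a family $\mathcal U$ of nonempty matchings such that $\sum_{U\in\mathcal U}(80n)^{-|U|}\le1/2$ and every matching $M$ with $\Phi(M)>2s$ contains a member of $\mathcal U$.
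\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of matchings $M$ with $\Phi(M)>2s$. For $M\in\mathcal F$, choose a function in $\mathcal T$ whose sum over $M$ exceeds $2s$. Let $\tau_M$ agree with it on $M$ and vanish elsewhere. Call a matching $X$ \emph{light} if $\Phi(X)\le s$.

For $M\in\mathcal F$ and light $X$, consider
$$f_{M,X}(y)=\sum_{\alpha\in X}\min(\tau_M(\alpha),y)-\frac12\sum_{\alpha\in M}\min(\tau_M(\alpha),y)\qquad(y\ge0).$$
This function is continuous and piecewise linear. It vanishes at $0$ and is negative for large $y$. Let $y(M,X)$ be the largest point at which it is nonnegative, and put
$$M[X]=\{\alpha\in M:\ \tau_M(\alpha)>y(M,X)\}.$$
The right derivative of $f_{M,X}$ at $y(M,X)$ is negative and equals $|M[X]\cap X|-\frac12|M[X]|$. Thus
\begin{equation}\label{e:half}
|M[X]\setminus X|>\tfrac12|M[X]|.
\end{equation}

Fix a light $X$. For each $M_0\in\mathcal F$, consider all $M\in\mathcal F$ with $M[X]\setminus X\subset M_0$; the matching $M_0$ is one of them. Among these, choose $M$ for which the pair
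$$(j,k)=\big(|M[X]|,\ |M[X]\setminus X|\big)$$
is lexicographically smallest. We call $U=M[X]\setminus X$ a \emph{fragment of type $(j,k)$ for $X$}. By \eqref{e:half}, $1\le k\le j<2k$. Let $\mathcal U_X$ be the family of fragments obtained as $M_0$ varies. Every member of $\mathcal F$ contains one of them.

For matchings $X$ and $U$, let $X*U$ be the matching obtained by deleting from $X$ all edges that touch $U$ and then adding $U$. We claim the following.

\smallskip
\emph{Given a matching $Z$ and a type $(j,k)$, at most $2^j$ sets $U$ are fragments of type $(j,k)$ for some light $X$ with $X*U=Z$.}
\smallskip

Fix one such pair $(X,U)$, write $U=M[X]\setminus X$ with $|M[X]|=j$, and put $y=y(M,X)$. Let $(X',U')$ be any other such pair. Since $M$ is a matching containing $U$, no edge of $X\cap M$ touches $U$. Hence $Z\cap M$ is the disjoint union of $X\cap M$ and $U$; in particular, $M[X]\subset Z$. Moreover, $\tau_M>y$ on $U$, and $X'\supset Z\setminus U'$. Therefore
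$$\sum_{\alpha\in X'}\min(\tau_M(\alpha),y)\ge\sum_{\alpha\in Z}\min(\tau_M(\alpha),y)-ky=\sum_{\alpha\in X}\min(\tau_M(\alpha),y).$$
So $f_{M,X'}(y)\ge0$, which gives $y(M,X')\ge y$ and $M[X']\subset M[X]\subset Z$. It follows that
$$M[X']\setminus X'\subset Z\setminus X'\subset U'.$$
Thus $M$ took part in the minimization that produced $U'$. As $|M[X']|\le j$, minimality forces $|M[X']|=j$ and $|M[X']\setminus X'|\ge k$. Consequently $U'=M[X']\setminus X'$, and this is a subset of the fixed $j$-element set $M[X]$. The claim is proved.

Next, fix $Z$ and $U\subset Z$ with $|U|=k$. If $X*U=Z$, then $X=(Z\setminus U)\cup L$, where $L$ is a matching all of whose edges touch $U$. In this case $\nu(X)=\nu(Z)n^{k-|L|}$. Each of the $2k$ vertices of $U$ meets at most one edge of $L$ and has degree at most $n$. So $\sum_Ln^{-|L|}\le2^{2k}$, and
$$\nu\{X:\ X*U=Z\}\le(4n)^k\nu(Z).$$
Together with the claim, this yields
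$$\sum_{X\text{ light}}\nu(X)\sum_{U\in\mathcal U_X}(80n)^{-|U|}\le\sum_{k\ge1}\sum_{j=k}^{2k-1}2^j\Big(\frac{4n}{80n}\Big)^k\le\sum_{k\ge1}5^{-k}=\frac14.$$
The light matchings have measure at least $1/2$, so one of the families $\mathcal U_X$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
For $H=K_{n,n}$ the measure $\nu$ is invariant under permutations of rows and of columns. A matching with law $\nu$ can therefore be completed to a uniform permutation, and
$$q:=\nu\{\Phi_A>s\}\le\Prob\{\Phi_A(\pi)>s\}.$$
If $q>1/2$, then \eqref{e:tail} is trivial. Otherwise, take $N\ge1$ with $Nq\le1/2$, and let $H$ consist of $N$ disjoint copies of $K_{n,n}$. Let $\mathcal T$ consist of the functions $(|a_\alpha|)$, $a\in A$, placed on any one of the copies. The restrictions of a random matching of $H$ to the copies are independent, so the hypothesis of Lemma~\ref{l:cover} holds.

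The members of the resulting family $\mathcal U$ that lie in a given copy form an admissible family for $c_A(2s)$. These $N$ subfamilies are disjoint, whence $c_A(2s)\le1/(2N)$. If $q>0$, take $N=\lfloor1/(2q)\rfloor\ge1/(4q)$. If $q=0$, let $N\to\infty$. This proves \eqref{e:tail}.

Now let $R'$ be obtained from $R$ by keeping each cell independently with probability $1/(80\theta)$. Then $\Prob\{U\subset R'\}\le(80n)^{-|U|}$. The union bound gives $\Prob\{\Phi_A(R')>s\}\le c_A(s)$ for all $s$. Since $\Phi_A(R)\le80\theta\,\E(\Phi_A(R')\mid R)$, we get $\Phi_A(R)\prec80\theta\,W_A$.

The first relation in \eqref{e:three} follows from \eqref{e:tail}, and the second from Lemma~\ref{l:isol}. For the third, note that a matching in $G$ attaining $m_A$ is $1$-spread.
\end{proof}

\section{Splitting of the index set}\label{s:split}

\begin{thm}\label{t:split}
For every matrix $x$ and every $\delta\in(0,1]$ there are a finite set $B$ and a set $A\subset T_x-B$ such that $T_x\subset A+B$ and
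$$\Gamma_p(B)+\sup_{a\in A}|a|_1\lesssim S_x^{**}(\delta).$$
\end{thm}

For a finite array $h$ of real numbers and $u>0$, put
$$\varphi_u(h)=\sum_\alpha\min(h_\alpha^2/u^2,1),\qquad\psi_u(h)=\varphi_u(h)/n.$$
Both are nonincreasing in $u$, their square roots are subadditive in $h$, and $\int_0^\infty\varphi_u(h)\,du=2\sum|h_\alpha|$.

\begin{lem}\label{l:integral}
Let $T$ be a finite set of $N$-tuples $t=(t^1,\dots,t^N)$ of matrices. For a probability measure $\mu$ on $T$ put
$$D_\mu(t,u)=-\ln\int_T\exp\big(-\psi_u(t-s)/200\big)\,d\mu(s).$$
If $P_1^\eps,\dots,P_N^\eps$ are independent copies of $P^\eps$, then
$$\int_0^\infty\!\!\int_TD_\mu(t,u)\,d\mu(t)\,du\lesssim\E\max_{t\in T}\sum_{l=1}^N\langle t^l,P_l^\eps\rangle.$$
\end{lem}

\begin{proof}
Fix the $N$ permutations. Let $v(t)\in\R^{nN}$ list the entries of $t$ along them, and let $\beta=\E_\eps\max_t\sum_i\eps_iv_i(t)$. We first show that
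\begin{equation}\label{e:cond}
\int_0^\infty\!\!\int_T\Big(-\ln\int_Te^{-\varphi_u(v(t)-v(s))}\,d\mu(s)\Big)d\mu(t)\,du\lesssim\beta.
\end{equation}

By (A), $v(t)=a(t)+b(t)$, where $\|a(t)\|_{\ell_1}\lesssim\beta$. In addition, there are sets $B_m$ with $|B_0|=1$ and $|B_m|\le2^{2^m}$ such that the Euclidean distances $d_m(t)$ from $b(t)$ to $B_m$ satisfy $\sum_m2^{m/2}d_m(t)\lesssim\beta$.

For $u>0$, let $m=m(t,u)$ be the least integer $m\ge0$ with $d_m(t)\le2^{m/2}u$. Label $t$ by this $m$ and by a point of $B_m$ nearest to $b(t)$. Let $V(t)$ be the class of points with the same label as $t$. Restrict the inner integral in \eqref{e:cond} to $V(t)$ and use Jensen's inequality. The expression in brackets is then at most
$$\ln\frac1{\mu(V(t))}+\frac3{\mu(V(t))}\int_{V(t)}\Big(\varphi_u(a(t))+\varphi_u(a(s))+\frac{\|b(t)-b(s)\|_{\ell_2}^2}{u^2}\Big)d\mu(s).$$
After integration in $t$, the terms containing $a$ give $6\int\varphi_u(a(t))\,d\mu(t)$. The integral of this over $u$ is at most $C\beta$.

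To estimate the other two terms, put $\Delta=\max_td_0(t)\lesssim\beta$. For $u\ge\Delta$ there is only one class, and these terms give at most $12\Delta^2/u^2$. For $u<\Delta$ we use the bound $\|b(t)-b(s)\|_{\ell_2}^2\le4\cdot2^mu^2$, valid within a class. Also, the weights $2^{-2^m-m-1}$ attached to the labels have sum at most $1$. Hence the entropy $\int\ln(1/\mu(V(t)))\,d\mu(t)$ is at most $2\int2^{m(t,u)}d\mu(t)$. The two terms therefore give at most $14\int2^{m(t,u)}d\mu(t)$. Finally, $m(t,u)=m\ge1$ implies $u<2^{-(m-1)/2}d_{m-1}(t)$, so that
$$\int_0^\Delta2^{m(t,u)}\,du\le\Delta+2\sum_{m\ge0}2^{m/2}d_m(t)\lesssim\beta.$$
This proves \eqref{e:cond}.

Now average over the permutations. Lemma~\ref{l:bern}(b) and independence give $\E\exp(-\varphi_u(v(t)-v(s)))\le\exp(-\psi_u(t-s)/200)$. Since $-\ln$ is convex, the mean of the expression in brackets in \eqref{e:cond} is at least $D_\mu(t,u)$.
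\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
Put $\sigma=S_x^{**}(\delta)$. We may assume that $\sigma>0$. Note that $\E S_x\le\sigma$. Choose a finite set $T\subset T_x$ such that every point of $T_x$ is within $\sigma$ of $T$ in the norm $|\cdot|_1$. It is enough to decompose the points of $T$, since the error can be absorbed in $A$.

1. \emph{The initial scale.} Fix $t\in T$, $t\ne0$, and let $N=\lceil e/\delta\rceil$. Apply Lemma~\ref{l:integral} to the uniform measure on the $N$ tuples that have $t$ in one place and zeros elsewhere. For this measure $D_\mu=g(\psi_u(t)/100)$, where
$$g(y)=-\ln\big(N^{-1}+(1-N^{-1})e^{-y}\big).$$
The function $g$ is concave and increasing, $g(0)=0$, and $g(\ln N)\ge\ln(N/2)\ge\frac13\ln N$. So $g(y)\ge\frac13\min(y,p)$. The expected maximum of $N$ copies of $S_x$ is at most $S_x^*(\delta)+N\delta\sigma\le5\sigma$. We conclude that
$$\int_0^\infty\min(\psi_u(t),p)\,du\le C_1\sigma\qquad(t\in T)$$
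for an absolute constant $C_1$.

Put $u_0=2C_1\sigma/p$ and $u_k=2^{-k}u_0$. Monotonicity gives $\psi_{u_0}(t)\le p/2$, and then $\int_{u_0}^\infty\psi_u(t)\,du\le C_1\sigma$. Hence
\begin{equation}\label{e:top}
\psi_{u_0}(t)\le p,\qquad\frac1n\sum_{\alpha:\,|t_\alpha|>u_0}|t_\alpha|\le u_0\psi_{u_0}(t)+\int_{u_0}^\infty\psi_u(t)\,du\le2C_1\sigma.
\end{equation}

2. \emph{Approximations.} Now use Lemma~\ref{l:integral} with $N=1$ and the set $T$. The function
$$\Lambda(\mu,t)=\sum_{k\ge1}u_kD_\mu(t,u_k)$$
is convex and continuous in $\mu$, because $0\le D_\mu\le n/200$. As $D_\mu$ is nonincreasing in $u$, the lemma gives $\int\Lambda(\mu,t)\,d\mu(t)\lesssim\sigma$ for every $\mu$. By the minimax theorem,
$$\min_\mu\max_t\Lambda(\mu,t)=\max_{\mu'}\min_\mu\int\Lambda(\mu,t)\,d\mu'(t)\le\max_{\mu'}\int\Lambda(\mu',t)\,d\mu'(t)\lesssim\sigma.$$
Fix a minimizing measure $\mu$. For $k\ge1$ put $\ell_k(t)=\lceil D_\mu(t,u_k)\rceil+1$, and for $k\ge0$ put $L_k(t)=p+\sum_{j=1}^k\ell_j(t)$. Then
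\begin{equation}\label{e:sum}
\sum_{k\ge0}u_kL_{k+1}(t)\lesssim u_0p+\sum_{k\ge1}u_k\ell_k(t)\lesssim\sigma\qquad(t\in T).
\end{equation}

If $\ell_k(t)=\ell$, the ball $\{s\in T:\psi_{u_k}(t-s)\le200\ell\}$ has measure at least $e^{1-\ell}-e^{-\ell}\ge e^{-\ell}$. For each $k$ and $\ell$, choose a maximal disjoint family of such balls, with centers satisfying $\ell_k=\ell$. It has at most $e^\ell$ members. Let $q_k(t)$ be the center of a member that meets the ball around $t$, and put $q_0(t)=0$. Then
\begin{equation}\label{e:approx}
\psi_{u_k}(t-q_k(t))\le800\,\ell_k(t)\qquad(k\ge1).
\end{equation}

3. \emph{The decomposition.} We omit $t$ from the notation when it is fixed. For a cell $\alpha$, let $\kappa(\alpha)$ be the first $k\ge0$ with $|q_{k+1,\alpha}-q_{k,\alpha}|>2u_k$, or $\infty$ if there is none. Define
$$b_{k,\alpha}=q_{\min(k,\kappa(\alpha)),\alpha}.$$
The matrix $b_k$ depends only on $q_1,\dots,q_k$. Entrywise, $|b_{k+1}-b_k|\le\min(|q_{k+1}-q_k|,2u_k)$. By \eqref{e:top} and \eqref{e:approx},
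$$|b_{k+1}-b_k|_2^2\le4u_k^2\,\psi_{u_k}(q_{k+1}-q_k)\lesssim u_k^2L_{k+1}.$$
So $b=b(t)=\lim_kb_k$ exists, and
\begin{equation}\label{e:rest}
|b-b_k|_\infty\le4u_k,\qquad|b-b_k|_2\lesssim\sum_{j\ge k}u_j\sqrt{L_{j+1}}.
\end{equation}
Put $B=\{b(t):t\in T\}$. Since $b_0=0$ and $L_{j+1}\ge p$, \eqref{e:sum} and \eqref{e:rest} give $p|b|_\infty+\sqrt p\,|b|_2\lesssim\sigma$.

For $m\ge0$, let $k_m(t)$ be the largest $k\ge0$ with $\sum_{j=1}^k\ell_j(t)\le2^{m-3}$, and let $B_m=\{b_{k_m(t)}(t):t\in T\}$. Give a finite sequence $(\ell_j,q_j)_{1\le j\le k}$ the weight $\exp(-3\sum\ell_j)$. As $\sum_{\ell\ge1}e^\ell e^{-3\ell}<1/2$, the total weight of the sequences that occur is at most $2$. Hence $|B_m|\le2\exp(3\cdot2^{m-3})\le2^{2^m}$ for $m\ge3$, while $B_m=\{0\}$ for $m\le2$.

If $j\ge k_m$, then $2^m<8L_{j+1}$. Using \eqref{e:rest} and changing the order of summation, we obtain
$$\sum_m\Big(2^m|b-b_{k_m}|_\infty+2^{m/2}|b-b_{k_m}|_2\Big)\lesssim\sum_{j\ge0}u_jL_{j+1}\lesssim\sigma.$$
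Thus $\Gamma_p(B)\lesssim\sigma$.

It remains to estimate $a=t-b$. Call a level $j\ge0$ \emph{bad} for the cell $\alpha$ if $|t_\alpha-q_{j,\alpha}|>u_j$. If $\kappa(\alpha)$ is finite, then one of the levels $\kappa(\alpha)$ and $\kappa(\alpha)+1$ is bad. So $a_\alpha=0$ when no level is bad. Otherwise, let $j$ be the first bad level; then $j-1\le\kappa(\alpha)$. If $j\ge1$, we have $b_{j-1,\alpha}=q_{j-1,\alpha}$, and \eqref{e:rest} gives $|a_\alpha|\le5u_{j-1}=10u_j$. If $j=0$, then $|t_\alpha|>u_0$ and $|a_\alpha|\le|t_\alpha|+4u_0\le5|t_\alpha|$. Level $j$ is bad for at most $n\psi_{u_j}(t-q_j)$ cells. Therefore, by \eqref{e:top}, \eqref{e:approx} and \eqref{e:sum},
$$|a|_1\le10C_1\sigma+10\sum_{j\ge1}u_j\psi_{u_j}(t-q_j)\lesssim\sigma.$$
The theorem is proved.
\end{proof}

\section{Vector-valued sums and the Kruglov property}

\begin{thm}\label{t:main}
Let $x$ be an $n\times n$ matrix with entries in a Banach space, let $0<\delta\le1$, and let $p=\ln(e/\delta)$. Then
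\begin{equation}\label{e:main}
S_x^{**}(\delta)\asymp\inf\big\{\Gamma_p(B)+W_A^{**}(\delta):\ T_x\subset A+B\big\},
\end{equation}
where $A$ and $B$ are bounded sets of scalar matrices and the constants are absolute. The function $W_A$ may be replaced by $m_A$. If $x$ is centered, then $S_x$ may be replaced by $\|Y_x\|$.
\end{thm}

\begin{proof}
Let $T_x\subset A+B$, and let $R$ be a $\theta$-spread random matching. Then
$$S_x(R)\le\sup_{b\in B}\Big|\sum_{\alpha\in R}\eps_\alpha b_\alpha\Big|+\Phi_A(R).$$
Lemma~\ref{l:bern}(a) and Theorem~\ref{t:pos} give
\begin{equation}\label{e:upper}
S_x(R)^{**}(\delta)\lesssim\theta\big(\Gamma_p(B)+W_A^{**}(\delta)\big).
\end{equation}
For $R=\pi$ this is the upper estimate in \eqref{e:main}.

For the lower estimate, put $\sigma=S_x^{**}(\delta)$ and take $A$ and $B$ from Theorem~\ref{t:split}. Write $|a|$ for the matrix $(|a_\alpha|)$. We have
$$\Phi_A(\pi)\le\sup_{a\in A}|a|_1+\sup_{a\in A}\big|\langle|a|,P-J/n\rangle\big|.$$
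Apply Lemma~\ref{l:sym}(a), then (C) conditionally on $\pi$, and then the inclusion $A\subset T_x-B$. We get
\begin{align*}
\sup_{a\in A}\big|\langle|a|,P-J/n\rangle\big|&\prec4\sup_{a\in A}\big|\langle|a|,P^\eps\rangle\big|\prec8\sup_{a\in A}|\langle a,P^\eps\rangle|\\
&\le8S_x+8\sup_{b\in B}|\langle b,P^\eps\rangle|.
\end{align*}
By Lemma~\ref{l:bern}(a) and Theorem~\ref{t:split}, it follows that $\Phi_A(\pi)^{**}(\delta)\lesssim\sigma$. Hence $W_A^{**}(\delta)\lesssim\sigma$ by \eqref{e:three}, and \eqref{e:main} is proved. The last two assertions follow from \eqref{e:three} and Lemma~\ref{l:sym}(b).
\end{proof}

The case $\delta=1$ is formula \eqref{e:intro}. For $x_{ij}=y_i$ the variable $S_x$ is the norm of a Rademacher sum. Averaging the decomposition over the columns then gives back the symmetric case of (A), so a tool of this strength could not have been avoided.

Our first corollary says that the uniform permutation is extremal among all spread matchings. It also identifies the part of the Poisson matrix that a permutation reproduces.

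\begin{cor}\label{c:poisson}
Every $\theta$-spread random matching $R$ satisfies $S_x(R)\prec C\theta S_x$. Consequently, in every r.i. space $E$
$$\Big\|\,\Big\|\sum_{i=1}^n\eps_{i\pi(i)}x_{i\pi(i)}\Big\|_F\Big\|_E\asymp\sup_M\Big\|\,\Big\|\sum_{\alpha\in M}\eps_\alpha x_\alpha\Big\|_F\Big\|_E,$$
with absolute constants. The supremum is over all rules that choose a matching $M$ in the support of $\Pi$ without looking at the signs.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{e:upper} and \eqref{e:main}. Every admissible $M$ is $1$-spread, which gives one of the two inequalities. For the other, take $M=I$ and use Lemma~\ref{l:isol}.
\end{proof}

Let $x_1^*\ge\dots\ge x_n^*$ be the $n$ largest of the numbers $\|x_{ij}\|$, and put $f_x=\sum_{k=1}^nx_k^*\chi_{(\frac{k-1}n,\frac kn)}$.

\begin{cor}\label{c:kruglov}
An r.i. space $E$ has the Kruglov property if and only if there is a constant $C_E$ such that
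\begin{equation}\label{e:kr}
\|S_x\|_E\le C_E\big(\E S_x+\|f_x\|_E\big)
\end{equation}
for all $n$, all Banach spaces $F$ and all $F$-valued matrices $x$. The opposite inequality holds, with an absolute constant, in every r.i. space.
\end{cor}

\begin{proof}
Suppose that \eqref{e:kr} holds. Take $F=\ell_1^n$ and the diagonal matrix with $x_{ii}=a_i\be_i$. Then $S_x=T_n|a|$ and $\E S_x=\|f_x\|_{L_1}$. So the operators $T_n$ are uniformly bounded in $E$, and $E$ has the Kruglov property by \cite[Theorem 10]{AZSS}.

Conversely, let $K$ be bounded in $E$. Write $x=x'+x''$, where $x'$ retains the $n$ entries of largest norm. By Lemma~\ref{l:isol},
$$S_{x'}\le\sum_{\alpha\in\pi}\|x'_\alpha\|\prec e^2\sum_\alpha\Pi_\alpha\|x'_\alpha\|,$$
and the last sum is distributed as $Kf_x$.

Put $s=\E S_x+\|f_x\|_{L_1}$. Then $\|x''_\alpha\|\le s$ and $\E S_{x''}\le s$. Theorem~\ref{t:main} with $\delta=1$ gives $T_{x''}\subset A+B$, where $\Gamma_1(B)+\E m_A\lesssim s$. We may assume that $A\subset T_{x''}-B$, so all entries of matrices in $A$ and $B$ are at most $Cs$ in absolute value. Put $Z=\sup_{b\in B}|\sum_{\alpha\in G}\eps_\alpha b_\alpha|$. Lemma~\ref{l:isol} shows that
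$$S_{x''}^{**}\le e^2(Z^{**}+m_A^{**}),$$
and $\E Z\lesssim s$ by Lemma~\ref{l:bern}(a).

Both $Z$ and $m_A$ are supremum norms of sums of independent vectors, one for each cell, of norm at most $Cs$. For $m_A$ the coordinates are indexed by pairs $(a,M)$, where $a\in A$ and $M$ is any matching, and the coordinate of the sum is $\sum_{\alpha\in M\cap G}|a_\alpha|$. So (D) gives $S_{x''}^{**}(\delta)\lesssim sp/\ln(ep)$. On the other hand, $K1$ is a Poisson variable with mean $1$. Since $\Prob\{K1\ge k\}\ge1/(e\,k!)$, we have $p/\ln(ep)\lesssim(K1)^{**}(\delta)$. Thus $S_{x''}\prec Cs\,K1$, and \eqref{e:kr} follows.

For the opposite inequality, note that $\max_{\alpha\in\pi}\|x_\alpha\|\prec S_x$, as one sees by averaging over all signs except that of a largest term. Apply Lemma~\ref{l:bern}(b) to the indicator of the $k$ cells of largest norm, where $k\le n$. It shows that
$$\Prob\Big\{\max_{\alpha\in\pi}\|x_\alpha\|\ge x_k^*\Big\}\ge1-e^{-k/(200n)}\ge\frac k{400n}.$$
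Hence $\|f_x\|_E\le400\|S_x\|_E$. Finally, $\E S_x\le\|S_x\|_E$.
\end{proof}

We finish by showing when the matchings in Corollary~\ref{c:poisson} can be replaced by the whole support of $\Pi$.

\begin{prop}\label{p:cotype}
A Banach space $F$ has finite cotype if and only if there is a constant $C_F$ such that $\E S_x(G)\le C_F\,\E S_x$ for all $n$ and all $F$-valued matrices $x$.
\end{prop}

\begin{proof}
If $F$ does not have finite cotype, it contains $2$-isomorphic copies of all finite-dimensional spaces \cite{MP}. For the unit vector matrix in $\ell_\infty^n(\ell_1^n)$ we have $S_x=1$, whereas $S_x(G)$ is the largest number of cells of $G$ in a row. The mean of the latter tends to infinity with $n$.

Let $F$ have cotype $q<\infty$. The matrix $P^\eps$ contains $\lfloor n/m\rfloor$ disjoint copies of $Q_m$, whose signs can be changed independently. The cotype inequality therefore gives
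$$\E\Big\|\sum_\alpha(Q_m)_\alpha x_\alpha\Big\|\le C_F'(m/n)^{1/q}\,\E S_x.$$
Let $G_k$ be the set of edges of $G$ for which the larger of the degrees of the two endpoints equals $k$. Then $\E|G_k|\le2n/(k-1)!$. By K\"onig's theorem, $G_k$ can be partitioned into $k$ matchings. Choose such an ordered partition uniformly at random. The law of each part $R$ is invariant under permutations of rows and of columns. So, given $|R|=m$, its signed matrix is distributed as $Q_m$. By concavity of $t^{1/q}$,
$$\E S_x(G)\le C_F'\sum_{k\ge1}k\Big(\frac2{(k-1)!}\Big)^{1/q}\E S_x,$$
and the series converges.
\end{proof}

\end{document}
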